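# Identifiability of Hidden Networks in Continuous Lyapunov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous Lyapunov model describes cross-sectional data by the equilibrium law of a linear stochastic differential equation with Lévy noise. Existing results recover the whole drift matrix from this law only when every coordinate is measured. We show that, when the coordinates receive independent jumps of finite variance, the law of a few coordinates can determine the minimal dimension and the entire drift matrix, including all interactions among hidden coordinates. Only the time scale and the labels and units of the hidden coordinates are lost. For an unknown graph with all self-loops, this holds generically if and only if the graph is connected and every hidden node has at least two observed descendants. In particular, a generic strongly connected network of any size is determined by one bivariate marginal at one time point. The jump distributions are unknown, and the observations may carry measurement error of unknown distribution. We also show that finitely many cumulants suffice, which gives a consistent estimator.

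## 1. Introduction

### 1.1 Background

Single-cell experiments destroy the system they measure, so each cell is seen only once. Varando and Hansen (2020) proposed to treat such data as draws from the equilibrium of a linear stochastic differential equation, whose drift matrix encodes a causal network with feedback. Recke and Hansen (2026) proved that non-Gaussian noise makes this matrix generically identifiable, up to scale, on every connected graph with all self-loops.

Their theorem requires every coordinate to be measured without error. In practice many interacting components are never measured, and their number is unknown. Recke and Hansen name latent variables, measurement noise and structural identifiability as problems left open. We treat the three together, and determine exactly which networks can be recovered from a noisy snapshot of some of their nodes.

### 1.2 Main contributions

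Let $X\in\mathbb R^d$ have the steady-state distribution of

$$dX_t=MX_t\,dt+dZ_t,\tag{1}$$

where $M$ is stable and the coordinates of the Lévy process $Z$ have independent jumps. We observe

$$Y=CX+\varepsilon\in\mathbb R^p,\tag{2}$$

where $\varepsilon$ is measurement error. In the main case $C$ selects $p$ of the coordinates. The dimension, the graph and the laws of $Z$ and $\varepsilon$ are all unknown.

Theorem 1 shows that the law of $Y$ generically identifies $M$ if and only if the graph is connected and every hidden node has at least two observed descendants. The exceptional drift matrices lie in a proper algebraic set that does not depend on the noise. The number of hidden nodes is not bounded in terms of $p$, and for a strongly connected graph any two nodes suffice.

Theorem 2 replaces genericity by explicit spectral conditions. It also identifies an unknown matrix $C$ when the graph has no sinks. Theorem 3 shows that cumulants up to an order depending only on $d$ are enough.

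The proofs use the geometry of the Lévy measure. A jump at node $j$ moves the observed vector along the curve $t\mapsto Ce^{tM}e_j$, and the Lévy measure of $CX$ superimposes dilated copies of these curves. Our main tool, Proposition 2, separates this superposition. It applies even in the plane, where the copies overlap and may wind around the origin infinitely often.

### 1.3 Relations to existing literature

The closest result is that of Recke and Hansen (2026), where $C=I_d$ and $\varepsilon=0$. Their cumulant equations are linear in $M$, with observable coefficients. With hidden nodes these coefficients are no longer observable, so a different argument is needed. We assume independent jumps and use many cumulants, whereas they need only two diagonal noise cumulants.

For Gaussian noise and full observation, parameter and structural identifiability were studied by Dettling et al. (2023) and Améndola et al. (2025). Salehkaleybar (2026) adds interventions, and Schwank and Drton (2026) treat nonlinear drifts on acyclic graphs. Non-Gaussian models in discrete time are considered by Recke et al. (2026) and Luo and Robeva (2026).

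The steady-state results with hidden nodes that we know of concern selected effects. Van Seeventer and Salehkaleybar (2026) identify signs. Vicente and Salehkaleybar (2026) identify coefficients between observed nodes through instruments, given the graph and the diffusion matrix. Neither recovers the hidden network. Wang et al. (2026) identify latent coordinates of a diffusion, but they use its dynamics in two environments.

Our results are dynamic counterparts of identifiability in overcomplete independent component analysis (Kagan et al., 1973; Eriksson and Koivunen, 2004) and of the graphical conditions of Adams et al. (2021) for partially observed acyclic structural equations. In those models a source contributes one direction. Here it contributes a curve. Kanter (1973) also leads to recovery of a whole kernel, for stable moving averages, but from the law of the entire process.

Three classical ideas enter the proofs. Measurement error is removed by the finite differences used for the Darmois–Skitovich theorem (Kagan et al., 1973). The time parametrization of a curve is recovered with the transcendence theorem of Ax (1971). The final passage from curves to matrices follows the uniqueness argument for minimal realizations (Kalman, 1963).

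## 2. The Partially Observed Continuous Lyapunov Model

The *graph of $M$* has nodes $[d]=\{1,\dots,d\}$ and an edge $j\to i$ when $M_{ij}\ne0$. For a directed graph $G=([d],E)$, let $\mathbb R^E$ be the space of matrices whose graph is contained in $G$. Let $\mathbb R^E_{\rm stab}$ consist of its stable elements, those with all eigenvalues in the open left half-plane.

Connectedness ignores the directions of edges. Every node counts as its own descendant. A *sink* is a node with no edge to another node. Thus $j$ is a sink of the graph of $M$ exactly when $e_j$ is an eigenvector of $M$.

**Definition 1.** A *system* of dimension $d$ is a quadruple $S=(C,M,Z,\varepsilon)$ of the following form.

1. $C$ is a real $p\times d$ matrix and $M$ is a real stable $d\times d$ matrix.
2. $Z=W+(L^1,\dots,L^d)$ with $W,L^1,\dots,L^d$ independent. Here $W$ is a Brownian motion with arbitrary drift and arbitrary, possibly zero, covariance matrix. Each $L^j$ is a real Lévy process whose Lévy measure satisfies $0<\int z^2\,\nu_j(dz)<\infty$.
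3. $\varepsilon=\sum_{l=1}^m a_l\eta_l$ for some $m\ge0$ and $a_l\in\mathbb R^p$. The real random variables $\eta_l$ are independent of each other and of $X$, and their characteristic functions have no zeros.

We write $P_S$ for the law of (2). The system is *marginal* if $C=(I_p\ \ 0)$. The nodes $1,\dots,p$ are then *observed* and the others are *hidden*.

Condition 3 covers correlated Gaussian errors, independent errors in each coordinate, and static factors such as batch effects.

The steady state is the law of $\int_0^\infty e^{tM}dZ_t$. It is infinitely divisible, and its Lévy measure is given by Theorem 4.1 of Sato and Yamazato (1984). Put

$$g_j(t)=Ce^{tM}e_j .$$

It follows that the Lévy measure of $CX$ is

$$\nu(A)=\sum_{j=1}^d\int_0^\infty\!\!\int 1_A\{z\,g_j(t)\}\,\nu_j(dz)\,dt,\qquad A\subseteq\mathbb R^p\setminus\{0\}.\tag{3}$$

Although $Y$ need not be infinitely divisible, its law determines most of $\nu$. Throughout, a prime marks the objects of a second system with the same $p$, and we write $h_i(t)=C'e^{tM'}e_i$.

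**Proposition 1.** *If $P_S=P_{S'}$, then $\nu=\nu'$ outside a finite union of lines through the origin.*

The proof is in Appendix A.1.

## 3. Identifiability

### 3.1 Overview

Section 3.2 describes the ambiguities that are always present, and Section 3.3 states when there are no others. Section 3.4 explains the proof, whose details are in Appendix A. Section 3.5 proves that the graphical condition is necessary.

### 3.2 Limitations to identifiability

A *monomial* matrix is the product of a permutation matrix and an invertible diagonal matrix. We call $(C,M)$ and $(C',M')$ *equivalent* if

$$C'=CB,\qquad M'=cB^{-1}MB\tag{4}$$

for some $c>0$ and some real monomial $B$. Equivalent pairs cannot be distinguished, since $B^{-1}X_{ct}$ solves (1) with drift $M'$ and noise $B^{-1}Z_{ct}$.

For marginal systems, (4) forces $B=\operatorname{diag}(I_p,B_H)$, and we simply say that $M$ and $M'$ are equivalent. Their graphs then agree after relabelling the hidden nodes. Their direct effects between observed nodes agree up to the common factor $c$.

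One can also always append a node that influences no other node. Identification must therefore refer to the smallest dimension.

**Definition 2.** A system $S$ of dimension $d$ is *identifiable* within a class of systems if every $S'$ in that class with $P_{S'}=P_S$ and dimension $d'\le d$ has $d'=d$ and satisfies (4).

The alternative system need not have the same graph, and it need not be generic.

### 3.3 Main results

**Theorem 1.** *Let $d\ge2$ and $1\le p\le d$, and let $G=([d],E)$ contain all self-loops. Consider the condition*

$$G\text{ is connected, and every hidden node has at least two observed descendants.}\tag{5}$$

*(i) If (5) holds, there is a proper algebraic set $\mathcal N_G\subset\mathbb R^E$ such that every marginal system with $M\in\mathbb R^E_{\rm stab}\setminus\mathcal N_G$ is identifiable among marginal systems.*

*(ii) If (5) fails, every $M\in\mathbb R^E_{\rm stab}$ outside a proper algebraic set is the drift of a marginal system that is not identifiable among marginal systems. This remains true if all systems are required to have $\varepsilon=0$ and noise with independent coordinates and moments of all orders.*

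**Corollary 1.** *If $G$ is strongly connected and has all self-loops, the joint steady-state law of any two coordinates generically identifies $d$ and $M$ in the sense of Definition 2.*

The next theorem gives explicit sufficient conditions and needs no self-loops. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $M$.

- **(H1)** The graph of $M$ is connected.
- **(H2)** The eigenvalues are distinct, and $Cv$ and $Cw$ are linearly independent whenever $v,w\in\mathbb C^d$ are eigenvectors for different eigenvalues.
- **(H3)** For every nonzero $n\in\mathbb Z^d$ we have $\sum_i n_i\lambda_i\neq0$. If $\sum_i n_i=0$, we also have $\prod_i\lambda_i^{n_i}\ne1$.

**Theorem 2.** *Let $S$ be a system of dimension $d\ge2$ satisfying (H1)–(H3).*

*(i) If $S$ is marginal, it is identifiable among marginal systems.*

*(ii) If the graph of $M$ has no sinks, $S$ is identifiable among all systems.*

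*In both cases the jump measure of every non-sink $j$ is identified as well: if $Be_i=ae_j$ in (4), then the image of $\nu_i'$ under $z\mapsto az$ is $c\nu_j$.*

For $p\ge2$, the hypotheses of (ii) hold for Lebesgue almost every pair $(C,M)$ with $M$ stable. Thus two unknown linear measurements generically determine both the measurement matrix and the network.

**Remark 1.** The theorems extend to zero-inflated Poisson measurements, the type of noise used for single-cell data by Lorch et al. (2026). Let $D\in\{0,1\}^p$ be independent of $Y$, with all entries equal to one with positive probability. Given $(D,Y)$, let the counts be independent and Poisson with means $D_i\ell_i(Y_i)$, where the $\ell_i$ are known, positive and strictly increasing.

The generating function of the counts gives the Laplace transform of the vector of means on $(0,1)^p$, and hence its law. Conditioning on all means being positive gives the law of $Y$.

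### 3.4 Outline of the proof via separation of responses

Fix $d$. A *response* is a function $f(t)=\tilde Ce^{t\tilde M}x$ on $\mathbb R$, not identically zero, where $\tilde C$ is a real $p\times d$ matrix, $\tilde M$ is a real stable matrix and $x\in\mathbb R^d$. Smaller dimensions are included by padding.

**Definition 3.** A response is *straight* if its values lie on a line through the origin, and *curved* otherwise. Responses $f$ and $h$ are *similar* if $h(t)=af(ct)$ for some $a\ne0$ and $c>0$. They are *positively similar* if this holds with $a>0$.

A curved response $f$ is *rigid* if the following holds: whenever $h$ is a response and $h=f\circ\tau$ for a real-analytic diffeomorphism $\tau$ between open intervals, $\tau$ is affine.

An arc of a rigid response thus determines its own clock, up to origin and unit. Ax's theorem shows that every response not contained in an algebraic curve is rigid.

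For $\operatorname{Re}s>0$ and an interval $J$ bounded below, define a finite complex measure on the unit sphere of $\mathbb R^p$ by

$$\Phi_{f,J}(s)(A)=\int_J1_A\!\left\{\frac{f(t)}{|f(t)|}\right\}|f(t)|^s\,dt,\qquad \Phi_f=\Phi_{f,(0,\infty)}.$$

The isolated zeros of $f$ are ignored. For each $A$ this is holomorphic in $s$. Put $m_j^\pm(s)=\int_{\pm z>0}|z|^s\nu_j(dz)$. For $\operatorname{Re}s=2$, equation (3) gives

$$\int1_A(y/|y|)\,|y|^s\,\nu(dy)=\sum_{j:\,g_j\ne0}\big\{m_j^+(s)\Phi_{g_j}(s)(A)+m_j^-(s)\Phi_{-g_j}(s)(A)\big\}.\tag{6}$$

The unknown jump distributions now appear only as scalar coefficients. Separating the responses becomes a question of linear independence.

**Proposition 2.** *Let $f_1,\dots,f_N$ be responses, no two positively similar, and let $f_1$ be rigid. For all $s$ outside a discrete subset of $\{\operatorname{Re}s>0\}$, the measure $\Phi_{f_1}(s)$ is not a linear combination of $\Phi_{f_2}(s),\dots,\Phi_{f_N}(s)$.*

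The coefficients in (6) may exist only on one vertical line. Linear dependence, however, is the vanishing of holomorphic determinants, so it propagates to large real $s$. As $s\to\infty$ the outermost arc in each direction dominates, and rigidity prevents it from cancelling.

Suppose now that $P_S=P_{S'}$ and $d'\le d$. Propositions 1 and 2 yield the following *matching property* for the list of nonzero functions among $g_1,\dots,g_d,h_1,\dots,h_{d'}$:

$$\text{every rigid entry of the list is similar to another entry.}\tag{7}$$

This recovers each curved $g_j$ up to its own amplitude and time scale. A dimension count then shows that all the time scales agree, which gives (4).

**Example 1.** Let $p=2$ and $d=3$, with edges $3\to1$ and $3\to2$ and distinct diagonal entries. The responses $g_1$ and $g_2$ are straight, while

$$g_3(t)=\left(M_{13}\frac{e^{M_{33}t}-e^{M_{11}t}}{M_{33}-M_{11}},\ \ M_{23}\frac{e^{M_{33}t}-e^{M_{22}t}}{M_{33}-M_{22}}\right).$$

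This curve leaves the origin and returns to it. The exponent shared by its two coordinates is the hidden rate $M_{33}$, and the other exponents are the observed rates. A direct edge $1\to2$ would instead produce a curved response starting at $(1,0)$. Confounding and causation therefore leave different traces in the Lévy measure.

### 3.5 Identification when the graphical condition fails

*Proof of Theorem 1(ii).* Take $\varepsilon=0$. Unless specified otherwise, let the coordinates of $Z$ be independent Poisson processes. There are three cases.

If $G$ is disconnected, split it into two parts with no edges between them. Speeding up one part by a factor $b$ leaves the steady state unchanged. For large $b$ it changes the ratio of the largest to the smallest modulus of an eigenvalue. That ratio is invariant under (4).

If some nodes have no observed descendant, delete all of them. They have no edges into the remaining nodes, so we obtain a smaller system with the same observed law.

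Finally, suppose that a hidden node $j$ has exactly one observed descendant $o$. Then $g_j$ and $g_o$ take values on the axis spanned by $Ce_o$. Outside a proper algebraic set $g_j\neq0$, because $(M^k)_{oj}$ is a nonzero polynomial for some $k$.

Put $T=I+e_je_o^\top$ and $M'=T^{-1}MT$. Since $CT=C$, we have $h_i=g_i$ for $i\ne o$, and $h_o=g_o+g_j$. Write $g_o=\phi_0Ce_o$ and $h_o=\phi_1Ce_o$, where $\phi_0(0)=\phi_1(0)=1$.

In the first system give coordinate $o$ the Lévy exponent $\int_0^\infty(e^{iu\phi_1(t)}-1)\,dt$. In the second use the same expression with $\phi_0$. Both define nontrivial jump processes with all moments. In both systems this coordinate contributes

$$\int_0^\infty\!\!\int_0^\infty\big(e^{iu_o\phi_0(t)\phi_1(t')}-1\big)\,dt\,dt'$$

to the logarithm of the characteristic function of $Y$. The observed laws therefore agree.

If $M'$ were equivalent to $M$, comparing traces would give $c=1$. Then $Be_o=e_o$ would give $h_o=g_o$, contradicting $g_j\ne0$. ∎

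## 4. Estimation

Consider a marginal system in which $\varepsilon$ is the sum of a Gaussian vector and an independent vector with independent coordinates. For $k\ge3$, and provided the moments exist, the off-diagonal entries of the $k$th cumulant tensor of $Y$ are those of

$$\sum_{j=1}^d\kappa_{jk}K_k(g_j),\qquad K_k(f)=\int_0^\infty f(t)^{\otimes k}dt,\qquad\kappa_{jk}=\int z^k\nu_j(dz).\tag{8}$$

An entry is off-diagonal if its indices are not all equal. For even $k$ we have $\kappa_{jk}>0$.

The tensor $K_k(g_j)$ is the observed part of the solution of the $k$th-order Lyapunov equation with noise tensor $e_j^{\otimes k}$ (Recke and Hansen, 2026). It is therefore rational in $M$, with no poles at stable matrices.

For even $R$, let $\mu_R(M,\kappa)$ collect the off-diagonal entries of (8) for $k=4,6,\dots,R$.

**Theorem 3.** *For every $d\geq 2$ there is an even integer $R$ with the following property. Let $G$ be as in Theorem 1(i), let $M\in\mathbb R^E_{\rm stab}\setminus\mathcal N_G$, and let $M'$ be stable of size $d'$ with $p\le d'\le d$. If $\mu_R(M,\kappa)=\mu_R(M',\kappa')$ for arrays $\kappa,\kappa'$ with nonzero entries, then $d'=d$ and $M'$ is equivalent to $M$.*

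Let $\hat\mu_n$ be the corresponding empirical cumulants of $n$ independent copies of $Y$. Let $\Theta$ be a compact set of pairs consisting of a stable $d\times d$ matrix and a positive array, and suppose that $\Theta$ contains the true pair. Define $(\hat M_n,\hat\kappa_n)$ as a measurable minimizer of $|\mu_R-\hat\mu_n|$ over $\Theta$.

**Corollary 2.** *Let $M$ and $R$ be as in Theorem 3, and let $Z_1$ and $\varepsilon$ have finite $R$th moments. Then the distance from $\hat M_n$ to the equivalence class of $M$ tends to zero almost surely.*

Both results are proved in Appendix B.

## 5. Discussion

The graphical condition (5) places no bound on the size or density of the hidden network. It allows feedback, and it does not require hidden nodes to have observed children. All that is needed is that a jump at a hidden node eventually moves two observed coordinates. The necessity statement concerns an unknown graph and unrestricted jump distributions. Prior knowledge of either may give identification in further cases.

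Several questions remain. Our proof gives no explicit value of $R$, and Corollary 2 gives no rate. Recovering a large network from two coordinates is likely to be badly conditioned, and the dependence of the sample size on $p$ and $d$ deserves study. The finite variance assumption also excludes stable noise. For stable noise the relevant version of Proposition 2 concerns a single value of $s$, which our argument cannot keep out of the exceptional set.

## Appendix A. Proofs of main results

We use three standard facts about semialgebraic sets (Bochnak et al., 1998, Chapter 2).

- A set defined by a first-order formula over the ordered field $\mathbb R$ is semialgebraic.
- A semialgebraic set has the same dimension as its Zariski closure.
- If $V$ is nonempty and semialgebraic, then $\dim(\overline V\setminus V)<\dim V$.

### A.1 The Lévy measure

*Proof of Proposition 1.* Let $\psi$ and $\psi'$ be the Lévy exponents of $CX$ and $C'X'$. Taking continuous logarithms of characteristic functions gives

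$$\psi(u)-\psi'(u)=\sum_l\chi_l(a_l^\top u),$$

where the $\chi_l$ are continuous and the sum runs over the error terms of both systems.

Fix $y_0\ne0$ outside all the lines $\mathbb Ra_l$. For each $l$ choose $w_l\perp a_l$ with $w_l^\top y_0=\pi$. Add three further vectors $w$ with $w^\top y_0=\pi$. For each of these vectors, apply the difference operator $F(u)\mapsto F(u+w)-F(u)$ to the equation.

This annihilates the right side and all polynomial terms of the Lévy–Khintchine formula. It leaves

$$\int e^{iu^\top y}\prod_w\big(e^{iw^\top y}-1\big)\,(\nu-\nu')(dy)=0\qquad(u\in\mathbb R^p).$$

The product is bounded and is $O(|y|^3)$ at zero. The left side is therefore the Fourier transform of a finite complex measure, and that measure vanishes. The product is nonzero near $y_0$, so $\nu=\nu'$ near $y_0$. ∎

### A.2 Responses and sheets

A response is a finite sum of vector polynomials times exponentials $e^{\lambda t}$ with $\operatorname{Re}\lambda<0$. We call the $\lambda$ that occur its *exponents*.

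Suppose that two responses satisfy $h(t)=af(ct+t_0)$ on an interval, with $a,c\neq0$. The identity then holds on $\mathbb R$, and the exponents of $h$ are $c$ times those of $f$. Hence $c>0$, and $c=1$ if $h=\pm f$. In particular, $f$ and $-f$ are never positively similar. It is also immediate that $h$ is rigid if $f$ is.

We need the following form of Theorem 3 of Ax (1971). If $y_1,\dots,y_n$ are germs of holomorphic functions of one variable, linearly independent over $\mathbb Q$ modulo constants, then

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\ge n+1.$$

**Lemma 1.** *A response with two algebraically independent coordinates is rigid. If a response $f$ is not rigid, then $f(t)/|f(t)|$ has only finitely many limit points as $t\to\infty$.*

*Proof.* Suppose that $f$ has two algebraically independent coordinates, so that it is curved, and let $h=f\circ\tau$. Choose $\mathbb Z$-bases $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_n$ of the additive groups generated by the exponents of $h$ and of $f$. The fields of germs

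$$\mathbb C(t,e^{\alpha_1t},\dots,e^{\alpha_mt}),\qquad\mathbb C(\tau,e^{\beta_1\tau},\dots,e^{\beta_n\tau})$$

have transcendence degrees at most $m+1$ and $n+1$. Both contain the coordinates of $h=f\circ\tau$, which generate a field of transcendence degree at least two. Their compositum thus has transcendence degree at most $m+n$.

If $\tau$ were not affine, the $m+n$ functions $\alpha_it$ and $\beta_k\tau$ would be linearly independent over $\mathbb Q$ modulo constants. Ax's theorem would give transcendence degree at least $m+n+1$. Hence $f$ is rigid.

If $f$ is not rigid, its coordinates therefore generate a field of transcendence degree at most one. Its image lies in a real algebraic set $V$ of dimension one. The semialgebraic set

$$U=\{(y/|y|,|y|):y\in V\setminus\{0\}\}$$

has dimension one, so $\overline U\setminus U$ is finite. Since $f(t)\to0$, every limit direction $\theta$ gives a point $(\theta,0)$ of $\overline U\setminus U$. ∎

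Let $\theta$ be an injective map from a compact interval $I$ to the unit sphere, analytic near $I$. Subintervals of $I$ are understood to be compact and nondegenerate. A *sheet* of $f$ over $I$ is an analytic function $t_a$ on $I$, with nonvanishing derivative, such that

$$f\{t_a(x)\}=r_a(x)\theta(x),\qquad r_a(x)>0.$$

We call $r_a$ its *radius* and $w_a=|dt_a/dx|$ its *weight*. Both are analytic. In the coordinate $x$, the times in the range of $t_a$ contribute the measure $w_a(x)r_a(x)^s\,dx$ to $\Phi$.

**Lemma 2.** *Let $f$ be a response and $J$ a bounded interval.*

*(i) There is a subinterval $I'\subseteq I$ such that $\{t\in J:f(t)\in\mathbb R_{>0}\theta(I')\}$ is the disjoint union of the ranges of finitely many sheets over $I'$, possibly none.*

*(ii) If $f$ is curved and $\Phi_{f,J}(1)$ charges $\theta(I)$, then $f$ has a sheet with range in $J$ over some subinterval of $I$.*

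*Proof.* For straight $f$, choose $I'$ so that $\theta(I')$ avoids the two directions of its line.

For curved $f$, consider the bounded semianalytic set

$$D=\{(x,t)\in I\times J:f(t)\in\mathbb R_{>0}\theta(x)\}.$$

Its fibre over each $x$ is finite, since the component of $f$ orthogonal to $\theta(x)$ is a nonzero analytic function on $\mathbb R$. By analytic cell decomposition (van den Dries and Miller, 1994), finitely many points divide $I$ into intervals over each of which $D$ is a finite disjoint union of analytic graphs.

Since $\theta$ is injective, the functions defining these graphs are injective and have disjoint ranges. Their derivatives are therefore nonzero on a suitable subinterval, which proves (i). If no graph occurs at all, then $D$ is finite and $\theta(I)$ receives no mass. This proves (ii). ∎

### A.3 Proof of Proposition 2

*Step 1: reduction to large real $s$.* The rank of a family of the measures $\Phi_{f_i}(s)$ is the largest size of a nonzero determinant $\det\{\Phi_{f_i}(s)(A_l)\}$ with Borel sets $A_l$. These determinants are holomorphic. The family thus attains its maximal rank outside a discrete set of $s$.

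If removing $f_1$ lowers the maximal rank, the proposition follows. Suppose that it does not. Then, along a sequence of real $s\to\infty$, there are relations

$$\sum_{i=1}^Nb_i(s)\Phi_{f_i}(s)=0,\qquad b_1(s)=1.\tag{9}$$

We derive a contradiction, passing to subsequences as needed.

*Step 2: cutting the rigid responses into pieces.* Group the rigid $f_i$ by the equivalence relation $h=af(c\,\cdot+t_0)$ with $a,c>0$. Consider one group, with representative $f$ and members $a_if(c_i\,\cdot+t_i)$, indexed for the moment by $i=1,\dots,m$. Their measures are $a_i^sc_i^{-1}\Phi_{f,(t_i,\infty)}(s)$.

The set

$$\Pi=\{t_0:f(\cdot+t_0)=qf\text{ for some }q>0\}$$

is a closed subgroup of $\mathbb R$. It is proper because $f$ is curved. The $t_i$ are distinct modulo $\Pi$, because no two members are positively similar.

If $\Pi=\{0\}$, order $t_1<\dots<t_m$ and put $J_l=(t_l,t_{l+1})$ with $t_{m+1}=\infty$. Then

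$$\Phi_{f,(t_i,\infty)}=\sum_{l\ge i}\Phi_{f,J_l}.$$

If $\Pi=\omega\mathbb Z$ with $\omega>0$, then $f(\cdot+\omega)=qf$ with $0<q<1$. After changing the $a_i$, we may assume $0\le t_1<\dots<t_m<\omega$. Define $J_l$ as before, now with $t_{m+1}=t_1+\omega$. Then

$$(1-q^s)\Phi_{f,(t_i,\infty)}=\sum_{l\ge i}\Phi_{f,J_l}+q^s\sum_{l<i}\Phi_{f,J_l}.$$

The coefficient matrices on the right sides have determinants $1$ and $(1-q^s)^{m-1}$, so both changes of variables are invertible. Call the pairs $P=(f,J_l)$, from all groups, *pieces*. Relation (9) becomes

$$\sum_P\beta_P(s)\Phi_P(s)+\sum_{f_i\text{ not rigid}}b_i(s)\Phi_{f_i}(s)=0,\tag{10}$$

where the $\beta_P(s)$ are not all zero. Along a subsequence, $\beta_{P_0}(s)\neq0$ for one fixed piece $P_0$.

A sheet of a piece $(f,J)$ means a sheet of $f$ with range in $J$. The pieces have the following property.

> (∗) Over a common interval, the radius of a sheet of a piece is not proportional to the radius of any other sheet of a piece, or of any sheet of a non-rigid response.

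To see this, suppose that a sheet of $(f,J)$ and a sheet of $h$ have proportional radii. Then $h=af\circ\tau$ on an interval, with $a>0$. By rigidity $\tau(t)=ct+t_0$, so $h$ is rigid.

If the second sheet belongs to a piece, then $h$ represents the same group as $f$. Hence $h=f$, $c=1$ and $t_0\in\Pi$. No two distinct points of $\bigcup_lJ_l$ differ by an element of $\Pi$. So $t_0=0$, and the two sheets coincide.

*Step 3: removing cancellations among the other responses.* Write $P_0=(f,J)$. Choose $I\subset J$ on which $\theta=f/|f|$ is defined and injective. By Lemma 1 we may shrink $I$ so that $\theta(I)$ contains no limit direction of a non-rigid $f_i$. These responses then visit $\mathbb R_{>0}\theta(I)$ only during a bounded set of positive times. After shrinking $I$ again, Lemma 2(i) expresses their contributions over $I$ by finitely many sheets.

Group these sheets by proportionality of their radii. In each group choose one radius, and choose a basis for the span of the weights. The second sum in (10), restricted to $\theta(I)$, then takes the form

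$$\sum_l\gamma_l(s)\,w_l(x)\,r_l(x)^s\,dx.\tag{11}$$

Any two radii in (11) are equal or non-proportional. Weights that share a radius are linearly independent. By analyticity, both properties persist on every subinterval.

Discard the pieces that give no mass to $\theta(I)$. This does not depend on the real number $s$, and $P_0$ is retained. Divide the restricted relation by the largest modulus among the remaining $\beta_P(s)$ and the $\gamma_l(s)$. Along a subsequence, one fixed coefficient has modulus one, and the $s$th root of the modulus of every coefficient converges in $[0,1]$.

*Step 4: the outermost sheet.* The coefficient of modulus one belongs either to a term of (11) or to a piece. In the second case, Lemma 2(ii) gives that piece a sheet over a subinterval, and we replace $I$ by this subinterval. In either case, choose $\delta>0$ such that the corresponding radius is at least $2\delta$ on $I$.

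Choose $T$ such that $|f(t)|\le\delta$ for all $t\ge T$ and all representatives $f$. Times beyond $T$ contribute total variation $O(\delta^s)$, because $|f|^s\le\delta^{s-1}|f|$ there. Shrink $I$ once more, so that the earlier times of every piece form finitely many sheets over $I$. We obtain

$$\int_I\Big|\sum_a\gamma_a(s)\,w_a(x)\,r_a(x)^s\Big|\,dx=O(\delta^s),\tag{12}$$

where the finite sum consists of these sheets and the terms of (11). By (∗), the radii in (12) are again equal or non-proportional, and weights that share a radius are linearly independent.

For each distinct radius $r$, put

$$\rho(r)=\lim_s\max_{a:\,r_a=r}|\gamma_a(s)|^{1/s}.$$

The analytic functions $\rho(r)r$ with $\rho(r)>0$ are distinct, and one of them is at least $2\delta$. Choose a point at which their values are distinct, and let $r_*$ give the largest value. On a small subinterval $I_*$ around that point, there is a constant $\eta>\delta$ such that

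$$\rho(r_*)r_*>\eta>\rho(r)r\qquad\text{for all }r\ne r_*.$$

The terms of (12) with radius other than $r_*$ are $O(\eta^s)$ on $I_*$. The sum of the terms with radius $r_*$ must therefore have norm $O(\eta^s)$ in $L^1(I_*)$.

On the other hand, their weights are linearly independent on $I_*$. This norm is thus at least a positive constant times

$$\Big(\min_{I_*}r_*\Big)^s\max_{a:\,r_a=r_*}|\gamma_a(s)|.$$

The $s$th root of this quantity tends to $\rho(r_*)\min_{I_*}r_*>\eta$, a contradiction. ∎

### A.4 From responses to the drift matrix

**Lemma 3.** *If $P_S=P_{S'}$ and $d'\le d$, the matching property (7) holds. Suppose in addition that $g_j$ is rigid and that $h_i=ag_j(c\,\cdot)$ is the only other entry similar to it. Then the image of $\nu_i'$ under $z\mapsto az$ is $c\nu_j$.*

*Proof.* In (3), straight responses put all their mass on finitely many lines through the origin. Curved responses give no mass to any such line. By Proposition 1, the contributions of the curved responses to $\nu$ and $\nu'$ agree. Hence so do their contributions to (6).

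Subtract the two expressions and collect positively similar responses, using $\Phi_{af(c\cdot)}=a^sc^{-1}\Phi_f$ for $a,c>0$. By Proposition 2, the coefficient of each rigid class vanishes on the line $\operatorname{Re}s=2$ outside a discrete set. By continuity it vanishes on the whole line.

If a rigid entry $f$ were similar to no other entry, the coefficients of $\Phi_f$ and $\Phi_{-f}$ would be, up to sign, its own $m^+(s)$ and $m^-(s)$. But $m^+(2)+m^-(2)>0$. This proves (7).

In the second statement, the vanishing of the two coefficients says that the two measures in question have the same Mellin transform on $\operatorname{Re}s=2$, separately on each half-line. Uniqueness of Fourier transforms, in the variable $\log|z|$, shows that they are equal. ∎

Call a pair $(C,M)$ with $d\geq 2$ *regular* if it satisfies (H1), (H2) and the following three conditions.

- **(R1)** Every curved response of the form $Ce^{tM}x$ is rigid.
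- **(R2)** The ratios $\lambda_i/\lambda_k$ with $i\ne k$ are pairwise distinct.
- **(R3)** Let $\Gamma\subset\mathbb C\setminus\{0\}$, and join two eigenvalues when their ratio is a ratio of two elements of $\Gamma$. If the resulting graph on the spectrum is connected, then $|\Gamma|\ge d$.

**Lemma 4.** *Conditions (H1)–(H3) imply regularity.*

*Proof.* By (H3), the functions $e^{\lambda_it}$ are algebraically independent. A curved response $Ce^{tM}x$ has two coordinates that are linearly independent linear forms in these functions. These coordinates are algebraically independent, so Lemma 1 gives (R1).

The multiplicative part of (H3) gives (R2). It also shows that the ratios of eigenvalues generate a free abelian group of rank $d-1$. In (R3), this group is contained in the group generated by the ratios of elements of $\Gamma$. The latter has rank at most $|\Gamma|-1$. ∎

**Lemma 5.** *Let $(C,M)$ be regular, let $M'$ be stable of size $d'\le d$, and suppose that (7) holds. If both pairs are marginal, or if the graph of $M$ has no sinks, then $d'=d$ and (4) holds.*

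*Proof.* Write $g_x(t)=Ce^{tM}x$. Decompose $x=\sum_{\lambda\in\Lambda(x)}x_\lambda$ into nonzero eigenvectors, so that

$$g_x(t)=\sum_{\lambda\in\Lambda(x)}e^{\lambda t}Cx_\lambda.$$

By (H2), the map $x\mapsto g_x$ is injective on $\mathbb C^d$. For real $x\ne0$, the response $g_x$ is curved exactly when $|\Lambda(x)|\ge2$.

Suppose that $g_x$ is curved and $g_y=ag_x(c\,\cdot)$. Take distinct $\lambda,\mu\in\Lambda(x)$. Then $c\lambda$ and $c\mu$ are eigenvalues with the same ratio, so $c=1$ by (R2). Therefore

$$\text{curved responses }g_x\text{ and }g_y\text{ are similar only if }x\text{ and }y\text{ are proportional.}\tag{13}$$

For each non-sink $j$, the response $g_j$ is curved, hence rigid. By (7) and (13), some $h_i$ equals $a_jg_j(c_j\,\cdot)$ with $a_j\neq0$ and $c_j>0$.

*The spectra overlap.* Put $\Lambda_j=\Lambda(e_j)$, and join two eigenvalues when they lie in a common $\Lambda_j$. This graph on the spectrum is connected. Otherwise $\mathbb C^d$ would be the direct sum of two nonzero invariant subspaces, with every $e_j$ in one of them, contrary to (H1). For a sink, $\Lambda_j$ is a singleton. So the sets $\Lambda_j$ of the non-sinks already cover and connect the spectrum.

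*The time scales agree.* Let $\mathcal W$ be the complex span of $h_1,\dots,h_{d'}$. It is closed under differentiation. Hence it contains $e^{c_j\lambda t}Cv_\lambda$ for every non-sink $j$ and every $\lambda\in\Lambda_j$, where $v_\lambda$ is an eigenvector for $\lambda$.

Let $\Gamma$ be the union of the sets $c_j\Lambda_j$ over the non-sinks. By (R3),

$$d\le|\Gamma|\le\sum_{z\in\Gamma}\dim\{u\in\mathbb C^p:e^{zt}u\in\mathcal W\}\le\dim\mathcal W\le d'\le d.$$

Thus $d'=|\Gamma|=d$, and each space in the sum has dimension one. By (H2), each $z\in\Gamma$ then arises as $c_j\lambda$ from only one eigenvalue $\lambda$.

The map $z\mapsto\lambda$ is a surjection between sets of size $d$, so it is a bijection. Consequently $c_j=c_k$ whenever $\Lambda_j\cap\Lambda_k\ne\emptyset$. By connectedness, all the $c_j$ have a common value $c$.

*The change of basis.* We now have $\mathcal W=\{g_x(c\,\cdot):x\in\mathbb C^d\}$. Hence there is an invertible matrix $B$ such that

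$$C'e^{tM'}=Ce^{ctM}B.$$

It is real by injectivity of $x\mapsto g_x$. Setting $t=0$ gives $C'=CB$. Differentiating and using injectivity again gives $BM'=cMB$.

For each non-sink $j$, one column of $B$ equals $a_je_j$. Consider any other column $b_i$. It is proportional neither to another column nor to $e_j$ for a non-sink $j$. If $h_i$ were curved, it would be rigid by (R1) and similar to no other entry by (13). This contradicts (7). So $h_i$ is straight, and $b_i$ is an eigenvector of $M$.

If there are no sinks, $B$ is already monomial. Suppose instead that both pairs are marginal, so that $CB=C$, and let $o$ be a sink. By (H2), $Ce_o\neq0$, so $o$ is observed. Since $Cb_o=Ce_o$, the column $b_o$ is not a multiple of $e_j$ for any $j\ne o$. It is therefore an eigenvector, and (H2) forces $b_o=e_o$. Every coordinate vector is thus proportional to a column of $B$, so $B$ is monomial. ∎

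*Proof of Theorem 2.* Lemmas 3, 4 and 5 give (i) and (ii). If $Be_i=ae_j$ for a non-sink $j$, then $h_i=ag_j(c\,\cdot)$. By (13), no further entry is similar to $g_j$. The claim about jump measures follows from Lemma 3. ∎

### A.5 Proof of Theorem 1(i)

In this section $C=(I_p\ \ 0)$, and $G$ has all self-loops and satisfies (5).

**Lemma 6.** *Condition (H2) holds outside a proper algebraic subset of $\mathbb R^E$.*

*Proof.* We first find one matrix that satisfies (H2). Take a small ball in $\mathbb R^E$ centred at a diagonal matrix with distinct entries. On this ball there are real-analytic eigenpairs $(\lambda_j,v_j)$, normalized by $v_j(j)=1$, with $v_j=e_j$ at the centre.

If the off-diagonal support of $M$ is a path $j=i_0\to\dots\to i_m=o$, then

$$v_j(o)=\prod_{l=1}^m\frac{M_{i_li_{l-1}}}{M_{jj}-M_{i_li_l}}\neq0.$$

So $v_j(o)$ is not identically zero on the slice of the ball given by any subgraph that retains the self-loops and a path from $j$ to $o$.

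Fix $j\ne k$. By (5), there are distinct observed nodes $o,o'$ and directed paths from $j$ to $o$ and from $k$ to $o'$, possibly of length zero. Choose the nodes and paths with minimal total length.

If each path contained the endpoint of the other, truncating both would give a shorter pair. By symmetry we may therefore assume that the first path avoids $o'$. We claim that

$$\Delta=v_j(o)v_k(o')-v_j(o')v_k(o)$$

is not identically zero.

Restrict to the slice on which $o'$ is a sink. Both paths survive. If $k=o'$, then $v_k=e_k$ and $\Delta=v_j(o)\not\equiv0$.

If $k\neq o'$, put $\zeta=M_{o'o'}$. For $i\in\{j,k\}$, neither $\lambda_i$ nor the entries of $v_i$ outside $o'$ depend on $\zeta$. Moreover $v_i(o')=\xi_i/(\lambda_i-\zeta)$, with $\xi_i$ independent of $\zeta$. Hence

$$\Delta=\frac{v_j(o)\,\xi_k}{\lambda_k-\zeta}-\frac{v_k(o)\,\xi_j}{\lambda_j-\zeta}.$$

The two poles are distinct and $v_j(o)\xi_k\not\equiv0$. This proves the claim. Since there are finitely many pairs $(j,k)$, some $M_0$ in the ball satisfies (H2).

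For a $2\times p$ matrix $A$ and a vector $\xi$, put $q(\lambda)=AC\operatorname{adj}(\lambda I-M)\xi$ and

$$Q(M)=\prod_{j\ne k}\det\{q(\lambda_j),q(\lambda_k)\}.$$

This is symmetric in the eigenvalues, so it is a polynomial in $M$. At a simple eigenvalue the adjugate has rank one, and its image is the eigenspace. We can therefore choose $A$ and $\xi$ such that $Q(M_0)\ne0$. Finally, $Q(M)\ne0$ implies (H2). ∎

**Lemma 7.** *The stable matrices $M$ for which $(C,M)$ is regular form a semialgebraic set.*

*Proof.* Stability, (H1), (H2) and (R2) are first-order conditions, once complex numbers are written as pairs of reals. So is (R3), since it only excludes sets $\Gamma$ with at most $d-1$ elements.

After shifting time in both responses, (R1) fails exactly when there are a curved response $f=Ce^{tM}x$, a response $h=\tilde Ce^{t\tilde M}\tilde x$ and a coordinate $l$ such that:

1. $h(0)=f(0)$, $\dot f_l(0)\ne0$ and $\dot h_l(0)\ne0$;
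2. the germ $\tau=f_l^{-1}\circ h_l$ at zero satisfies $h=f\circ\tau$;
3. $\tau$ is not affine.

Curvedness of $f$ means that $(Cx,CMx,\dots,CM^{d-1}x)$ has rank at least two. Under condition 1, every Taylor coefficient of $\tau$ and of $h-f\circ\tau$ is a polynomial in $(M,x,\tilde C,\tilde M,\tilde x)$ divided by a power of $\dot f_l(0)$.

Condition 2 and the negation of condition 3 are thus each given by countably many polynomial equations. By Hilbert's basis theorem, finitely many of them suffice. The failure of (R1) is therefore a first-order condition. ∎

*Proof of Theorem 1(i).* Condition (H1) holds whenever all entries allowed by $G$ are nonzero. Condition (H2) holds almost everywhere by Lemma 6.

Write each relation excluded by (H3) as a polynomial equation in the eigenvalues, and take its product over all their permutations. The result is a polynomial in $M$ that does not vanish identically on the diagonal matrices. There are countably many such relations, so (H3) holds almost everywhere in $\mathbb R^E$.

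By Lemma 4, the non-regular matrices in $\mathbb R^E_{\rm stab}$ form a null set. By Lemma 7 this set is semialgebraic. Its Zariski closure $\mathcal N_G$ is therefore a proper algebraic set. Outside $\mathcal N_G$, Lemmas 3 and 5 give identifiability. ∎

## Appendix B. Proofs about the estimator

**Lemma 8.** *Let $f_1,\dots,f_N$ be responses, no two similar, with $f_1$ rigid. There is an even $k\ge4$ such that $K_k(f_1)$ is not in the span of $K_k(f_2),\dots,K_k(f_N)$.*

*Proof.* Put

$$F_i(u,s)=\int_0^\infty|u^\top f_i(t)|^sdt=\tfrac12\int|u^\top\theta|^s\,\{\Phi_{f_i}(s)+\Phi_{-f_i}(s)\}(d\theta).$$

For $0<s<2$, an even finite signed measure on the sphere is determined by its integrals against the functions $|u^\top\theta|^s$. This is the uniqueness of the spectral measure of a symmetric stable law (Samorodnitsky and Taqqu, 1994, Theorem 2.4.3).

Apply Proposition 2 to the responses $\pm f_i$. It follows that $F_1(\cdot,s)$ is outside the span of the other $F_i(\cdot,s)$ for all $s\in(0,2)$ except a discrete set.

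Let $r$ be the maximal rank of $F_2(\cdot,s),\dots,F_N(\cdot,s)$ over $\operatorname{Re}s>0$. This rank is attained outside a discrete set, so the full family has rank $r+1$ at some $s$. Hence some determinant $D(s)=\det\{F_i(u_l,s)\}$ of size $r+1$ is not identically zero.

Rescale the $u_l$ so that $|u_l^\top f_i(t)|\le1$ for $t\ge0$. Then $D$ is bounded and holomorphic on $\operatorname{Re}s>1$. Its zeros there satisfy the Blaschke condition

$$\sum\frac{\operatorname{Re}s-1}{1+|s|^2}<\infty,$$

so $D(k)\ne0$ for some even $k\ge4$.

At this $k$ the full family has rank $r+1$, while the family without $F_1$ has rank at most $r$. Since $F_i(u,k)=\langle K_k(f_i),u^{\otimes k}\rangle$, the lemma follows. ∎

A set is *constructible* if it is a finite Boolean combination of real algebraic sets. We need the following compactness property.

**Lemma 9.** *Let $\Omega$ be semialgebraic, and let $B_1\supseteq B_2\supseteq\cdots$ be constructible sets that all meet $\Omega$. Then $\bigcap_nB_n$ meets $\Omega$.*

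*Proof.* The Zariski closures of the sets $B_n\cap\Omega$ decrease, so they are eventually constant. Let $V$ be an irreducible component of the limit. For every $n$, the set $B_n\cap\Omega\cap V$ is Zariski dense in $V$.

It follows that $\dim(\Omega\cap V)=\dim V$. Since $B_n$ is constructible, it also follows that $V\setminus B_n$ lies in a proper algebraic subset of $V$. Countably many sets of smaller dimension cannot cover $\Omega\cap V$. ∎

*Proof of Theorem 3.* For a given $d$ there are finitely many choices of $p$, $G$ and $d'$, so we may fix them. Let $\Omega$ be the semialgebraic set of pairs $(M,M')$ allowed in the theorem.

For even $k\ge4$, consider the list of tensors

$$K_k(g_1),\dots,K_k(g_d),\quad K_k(h_1),\dots,K_k(h_{d'}),\quad (Ce_1)^{\otimes k},\dots,(Ce_p)^{\otimes k}.$$

Let $A_k$ be the condition that each of the first $d+d'$ entries lies in the span of all the other entries. After clearing denominators this is a rank condition, so on $\Omega$ it is given by a constructible set. Equality of the off-diagonal parts of (8), with nonzero coefficients, implies $A_k$.

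Suppose that a pair in $\Omega$ satisfies every $A_k$. Similar responses have proportional tensors $K_k$. Also, $(Ce_o)^{\otimes k}$ is proportional to $K_k$ of the straight response $e^{-t}Ce_o$. A rigid entry violating (7) would therefore contradict Lemma 8. So (7) holds. By Lemma 5, $d'=d$ and $M'$ is equivalent to $M$.

Equivalence is also a constructible condition on $\Omega$. For $d'<d$ it never holds. For $d'=d$, Chevalley's theorem shows that it is constructible if $c\neq0$ and the monomial block $B_H$ are allowed to be complex.

This relaxation changes nothing on $\Omega$. Indeed, $c=\operatorname{tr}M'/\operatorname{tr}M>0$. The nonzero entries of $B$ equal one at the observed nodes and have real ratios along the edges of the graph of $M$. They are therefore real, by (H1).

Now apply Lemma 9 to the sets of inequivalent pairs satisfying $A_4,A_6,\dots,A_{2n+2}$. Their intersection misses $\Omega$, so one of them misses $\Omega$. The corresponding value $R=2n+2$ has the required property. ∎

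*Proof of Corollary 2.* By the strong law of large numbers, $\hat\mu_n\to\mu_R(M,\kappa)$ almost surely. The minimizing property gives

$$|\mu_R(\hat M_n,\hat\kappa_n)-\mu_R(M,\kappa)|\le2\,|\hat\mu_n-\mu_R(M,\kappa)|\to0.$$

Since $\mu_R$ is continuous on $\Theta$, every limit point of the estimator has the same value of $\mu_R$ as the true pair. By Theorem 3, its drift matrix is equivalent to $M$. Compactness of $\Theta$ completes the proof. ∎
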